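\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{dsfont}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\unit}{\mathds{1}}
\DeclareMathOperator{\Ver}{Ver}
\DeclareMathOperator{\Vecc}{Vec}
\DeclareMathOperator{\sVec}{sVec}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\GL}{GL}
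\DeclareMathOperator{\SL}{SL}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\TC}{\mathbf{TC}}
\newcommand{\UnEn}{\mathbf{UnEn}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\uV}{\underline{\mathcal{V}}}
\newcommand{\mF}{\mathfrak{F}}

\title{Polynomial functors in higher Verlinde categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the simple, additive and exact polynomial functors in the incompressible categories $\Ver_{p^n}$ and $\Ver_{p^n}^+$, for every prime $p$ and every $n$. We also prove that a representation of a symmetric group arises from the braiding in some tensor category if and only if it is unentangled, and that it then already arises from a higher Verlinde category. This gives the classification of simple universal polynomial functors, without any assumption on growth.
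\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The strict polynomial functors of \cite{FS} and their super analogues in \cite{Ax} are special cases of a construction in \cite{Co2}, which applies to any symmetric tensor category $\cC$. The braiding on $d$-th tensor powers in $\cC$ produces a category $\bB^d[\cC]$ of representations of the symmetric group $S_d$, and polynomial functors of degree $d$ can be viewed as linear functors on $\bB^d[\cC]$. Classifying the simple ones amounts to finding the indecomposable representations in $\bB^d[\cC]$. For vector spaces these are the Young modules, and for super vector spaces they are the signed Young modules of \cite{Do}.

In characteristic $p>0$, the known incompressible tensor categories are the subcategories of $\Ver_{p^\infty}=\bigcup_n\Ver_{p^n}$, see \cite{BEO,Co1}. It is conjectured in \cite{BEO} that every tensor category of moderate growth admits a tensor functor to $\Ver_{p^\infty}$, and this was recently proved for finite tensor categories in \cite{CF2,OA}. Coulembier and Hu \cite{CH} classified the simple, additive and exact polynomial functors for $\Ver_4^+$, using the highest weight theory from \cite{Hu}. Additive functors for super vector spaces were classified in \cite{Gi}. For $\Ver_p$, the simple representations of general linear groups were classified in \cite{Ve}, and they satisfy a Steinberg tensor product theorem by \cite{Ka}. As far as we know, no classification was available for any non-semisimple higher Verlinde category other than $\Ver_4^+$. In this paper we treat all of them.

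In Section~\ref{sec:gen} we prove a Steinberg tensor product theorem for polynomial functors on an arbitrary tensor category. It expresses each simple functor uniquely in terms of $p$-restricted partitions and simple additive functors. The latter correspond to the representations called seeds in \cite{CH}, which only exist in degrees $p^r$.

Section~\ref{sec:main} contains the main results. Let $\cK_r$ be the principal block of $\Ver_{p^{r+1}}$ modulo the tensor ideal generated by the first Steinberg module. We prove in Theorem~\ref{thm:class} that additive polynomial functors of degree $p^r>1$ on $\Ver_{p^n}$ are, up to a Frobenius twist, the same as linear functors
\[\cK_r\to\Vecc\quad\text{if }r<n,\qquad\qquad \Ver_{p^n}\to\Vecc\quad\text{if }r\ge n,\]
and similarly for $\Ver_{p^n}^+$. The simple and the exact polynomial functors can be read off from this. We also go beyond the Verlinde categories. Write $\TC^d$ for the sum of the $\bB^d[\cC]$ over all tensor categories, and $\UnEn^d$ for the category of unentangled representations, whose restrictions to Young subgroups are sums of exterior tensor products. Theorem~\ref{thm:unen} states that
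\[\UnEn^d\;=\;\TC^d\;=\;\bB^d[\Ver^+_{p^{r+1}}]\qquad\text{for }d<p^{r+1}.\]
It was observed in \cite{Co2} that the conjecture from \cite{BEO} predicts $\bB^d[\cC]\subset\bB^d[\Ver_{p^\infty}]$ for $\cC$ of moderate growth. We obtain this for every $\cC$, and with it the classification of simple universal polynomial functors.

Instead of highest weights, we use the abelian category of commutative and cocommutative Hopf algebras and the stable category of $S_{p^r}$ relative to Young subgroups. An essential input is the bound on symmetric powers of simple objects in \cite{CFNO}. Working with $p^r$-th tensor powers modulo induced representations is also the idea behind the higher Frobenius functors of \cite{CF1}, although we do not use those functors. One part of \cite{CH} is not generalised here: we do not determine exactly which simple functors vanish on a given object.

\section{Preliminaries}\label{sec:prel}

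Throughout, $k$ is an algebraically closed field of characteristic $p>0$.

\subsection{Tensor categories}

We follow \cite{EGNO}, except that all tensor categories and tensor functors are symmetric. The length of an object $X$ is $\ell(X)$, and $\Gamma^dX$ denotes the $S_d$-invariants in $X^{\otimes d}$.

Let $\cC$ be a finite tensor category. For a simple object $L$ with projective cover $P_L$ we set $\omega_L=\Hom(P_L,-)$, and we let $\omega=\bigoplus_L\omega_L$. An exact linear functor from a finite abelian category to $\Vecc$ is represented by a projective object, so it is determined by the dimensions of its values on simple objects. Consequently $\omega$ restricts to the corresponding functor of any tensor subcategory, and there are natural isomorphisms $\omega_L(U^\ast)\simeq\omega_{L^\ast}(U)^\ast$. The same argument for $\cC\boxtimes\cC$ gives natural isomorphisms
\begin{equation}\label{eq:omega}
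\omega(U\otimes W)\;\simeq\;\bigoplus_{L,L'}\bigl(\omega_L(U)\otimes\omega_{L'}(W)\bigr)^{\oplus\ell(L\otimes L')}.
\end{equation}
By naturality, they respect group actions and filtrations on $U$ and $W$.

\subsection{The higher Verlinde categories}\label{sec:ver}

The finite tensor category $\Ver_{p^n}$ is defined by a symmetric monoidal functor from the category of tilting modules of $\SL_2$. It is $\mathbb Z/2$-graded, with even part $\Ver_{p^n}^+$. Its simple objects $L_i$, for $0\le i<p^{n-1}(p-1)$, are self-dual, and $L_i$ has the parity of $i$. We set $L_i=0$ for larger $i$. The only invertible objects are $\unit=L_0$ and, if $p>2$, the odd line $\bar\unit$. We use the following results. The first two are from \cite[\S4]{BEO}, see also \cite{Ne}.
\begin{enumerate}
\item[(V1)] On modules with weights at most $p^n-2$, the defining functor extends from tilting modules to an exact functor on all $\SL_2$-modules. It sends the simple module $L(i)$ to $L_i$.
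\item[(V2)] For $r\ge1$, the category $\cV=\Ver_{p^{r+1}}$ contains $\cV'=\Ver_{p^r}$, whose simple objects become the $L_{pi}$. The simple objects of $\cV$ are the $L_a\otimes L'$, with $0\le a\le p-1$ and $L'\in\cV'$ simple. The projective cover of $L_a\otimes L'$ is $Q_a\otimes P'$. Here $P'$ is the projective cover of $L'$ in $\cV'$, and $Q_a$ is the image of the tilting module $T(2p-2-a)$.
\item[(V3)] For every simple $L\not\simeq\unit$ in $\Ver_{p^n}$, we have $\Gamma^{p^n}L=0$.
\end{enumerate}
Property (V3) is clear for $\bar\unit$. For non-invertible $L$ it follows by duality from \cite[Corollary~3.9]{CFNO}, which states that the top degrees of the non-zero symmetric and exterior powers of $L$ add up to at most $p^n$.

We keep the notation of (V2). The object $\St:=L_{p-1}=Q_{p-1}$ is the image of the first Steinberg module. For $a<p-1$, the self-dual object $Q_a$ has a filtration with layers $L_a$, $L_{p-2-a}\otimes L_p$ and $L_a$. We write $\pi_a:Q_a\to L_a$ for the projection.

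Let $\langle\St\rangle$ consist of the direct summands of objects $\St\otimes Y$, and let $\uV$ be the quotient of $\cV$ by the morphisms that factor through $\langle\St\rangle$. A short exact sequence, monomorphism or epimorphism is {\bf $\St$-split} if it splits after tensoring with $\St$. Examples are the coevaluation $Y\to\St\otimes\St\otimes Y$ and the evaluation $\St\otimes\St\otimes Y\to Y$. The coevaluation of $\St$ takes values in a direct summand $Q_0$, so the inclusion $\unit\to Q_0$ is $\St$-split. Moreover, every morphism from $\unit$ to an object of $\langle\St\rangle$ extends to $Q_0$.

For $0\le a\le p-2$, let $\cV_a$ be the Serre subcategory whose simple objects are the $L_a\otimes L'$ with $L'$ even in $\cV'$ and the $L_{p-2-a}\otimes L'$ with $L'$ odd in $\cV'$. Let $\cV_{p-1}$ be the Serre subcategory with simple objects $\St\otimes L'$. Then $\cV_0\subset\Ver^+_{p^{r+1}}$ is the principal block, and we denote its image in $\uV$ by $\cK_r$.

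\begin{lemma}\label{lem:ver}
\begin{enumerate}
\item Let $X,Y\in\cV'$. Then $\Hom(Q_a\otimes X,L_b\otimes Y)$ is zero for $a\ne b$, and for $a=b$ it is identified with $\Hom(X,Y)$ via $f\mapsto\pi_a\otimes f$.
\item The functor $\cV'\to\uV$ is fully faithful.
\item We have $\cV=\bigoplus_a\cV_a$ and $\cV_{p-1}\subset\langle\St\rangle$. For $a\le p-2$ there is an equivalence $\theta_a:\cV_0\to\cV_a$, inducing an equivalence of the images in $\uV$, such that $\theta_a\simeq L_a\otimes-$ as functors $\cV_0\to\uV$. For odd simple $L'\in\cV'$, we have $\theta_{p-2}(L_{p-2}\otimes L')\simeq L'$.
\item Let $0\to L\to Y\to\unit\to0$ be non-split, with $L$ simple and $Y\notin\cV'$. Then $Y\simeq Q_0/\unit$ if $p^r>2$, and $Y\simeq Q_0$ if $p^r=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $X$ projective in $\cV'$, part (1) follows from (V2) by counting composition factors. The general case follows from a projective presentation of $X$. In particular $Q_0$ has simple top, so it is uniserial. Also, every morphism from $Q_0$ to an object of $\cV'$ vanishes on $\unit\subset Q_0$, which gives (2) by rigidity.

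The decomposition in (3) follows from the composition factors of $Q_a\otimes P'$. By (1), the exact functor $\St\otimes-:\cV'\to\cV_{p-1}$ is fully faithful. It reaches all projective objects, so it is an equivalence. For $b\le p-2$ we have $L_1\otimes L_b\simeq L_{b-1}\oplus L_{b+1}$, with $L_{-1}=0$. Thus for $a<p-2$, the components of $L_1\otimes-$ between $\cV_a$ and $\cV_{a+1}$ are exact adjoint functors which induce inverse bijections on simple objects. They are therefore inverse equivalences, and they preserve $\langle\St\rangle$. We let $\theta_a$ be the composite of the first $a$ of them. In $\uV$ we then have $L_1\otimes\theta_aX\simeq\theta_{a-1}X\oplus\theta_{a+1}X$ for $a<p-2$, with $\theta_{-1}=0$. By induction and the Krull--Schmidt property, $L_{a+1}\otimes X$ has no component in $\uV$ outside the image of $\cV_{a+1}$, and this component is naturally $\theta_{a+1}X$.

For (4), tensor a projective resolution of $\unit$ in $\cV'$ with $Q_0$. By (1), we find that $\Ext^1(Q_0,L)$ vanishes if $L\notin\cV'$, and that pullback identifies it with $\Ext^1_{\cV'}(\unit,L)$ otherwise. Hence
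\[\Ext^1(\unit,L)\;\simeq\;\Ext^1_{\cV'}(\unit,L)\oplus\Hom(\rad Q_0,L),\]
where the first term is omitted if $L\notin\cV'$. The second term is non-zero only if $L$ is the top of $\rad Q_0$, and then the first is zero. Indeed, $L\notin\cV'$ if $p>2$, the object $L$ is odd in $\cV'$ if $p=2$ and $r>1$, and $\cV'$ is semisimple if $r=1$. So $Y$ is the quotient of $Q_0$ of length two.
\end{proof}

\subsection{Hopf algebras}

Let $\cE$ be a $k$-linear abelian symmetric monoidal category, with tensor product exact in each variable and objects of finite length. Let $\cH$ be the category of connected $\mathbb N$-graded commutative and cocommutative Hopf algebras with components in $\cE$. It is additive, with direct sum $\otimes$ and with convolution as addition of morphisms. An example is $\Gamma U=\bigoplus_j\Gamma^jU$, for $U\in\cE$, whose multiplication is given by the transfers from $S_i\times S_j$ to $S_{i+j}$. For vector spaces the following lemma is classical, see \cite{MM}.

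\begin{lemma}\label{lem:hopf}
\begin{enumerate}
\item Let $K\subset H$ be a Hopf subalgebra and $\bar H=H/K_{>0}H$. Then $H_d$ has a filtration with subquotients $K_{d-j}\otimes\bar H_j$, for $0\le j\le d$, starting with $K_d$ and ending with $\bar H_d$.
\item The category $\cH$ is abelian, and images are computed degreewise.
\item The functor $\Gamma:\cE\to\cH$ is right adjoint to $H\mapsto H_1$. If $0\to X\to Y\to Z$ is exact, the degreewise kernel of $\Gamma Y\to\Gamma Z$ is the ideal generated by $\Gamma^{>0}X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $F_j=K\cdot H_{\le j}$. Multiplication induces an epimorphism $K\otimes\bar H_j\to F_j/F_{j-1}$. The morphism $H\to H\otimes\bar H_j$ induced by the coproduct is $K$-linear and vanishes on $F_{j-1}$. The resulting composite $K\otimes\bar H_j\to H\otimes\bar H_j$ is the inclusion, which proves (1).

In particular, Hilbert series with coefficients in the Grothendieck ring of $\cE$ satisfy $h_H=h_Kh_{\bar H}$. Working in $\cE^{\mathrm{op}}$, we get the same identity for a quotient Hopf algebra $\bar H$ and its Hopf kernel $K$. For a morphism in $\cH$, its coimage surjects onto its degreewise image, and the latter embeds in its image. All three have the same Hilbert series, so they coincide, proving (2).

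A morphism $H_1\to U$ extends uniquely to a graded coalgebra morphism $H\to\Gamma U$, via the iterated coproducts $H_j\to H_1^{\otimes j}$. Uniqueness applied to $H\otimes H$ shows that the extension is multiplicative. So $\Gamma$ is a right adjoint, hence left exact, and the last claim follows from (2).
\end{proof}

\section{Generalities on polynomial functors}\label{sec:gen}

\subsection{Inductive systems and polynomial functors}\label{sec:ind}

We recall the definitions from \cite{Co2} and \cite[\S3]{CH}. An $S_d$-representation is {\bf unentangled} if its restriction to every Young subgroup is a direct sum of exterior tensor products. The tensor factors are then again unentangled. For a tensor category $\cC$ with a faithful exact functor $\omega:\cC\to\Vecc$, the category $\bB^d[\cC]$ consists of the direct summands of direct sums of representations $\omega(X^{\otimes d})$, for $X\in\cC$. It does not depend on $\omega$. By \cite[Theorem~3.1.3]{Co2}, the system $\bB[\cC]$ is closed under duals, tensor products and induction products, and $\bB^d[\cC]\subset\UnEn^d$. The tensor factors of its restrictions lie in $\bB[\cC]$.

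A {\bf polynomial functor} of degree $d$ on $\cC$ is a linear functor $F:\bB^d[\cC]\to\Vecc$. Its evaluation is the endofunctor $\mF(X)=F(X^{\otimes d})$ of $\cC$, which satisfies $\omega\mF(X)=F(\omega(X^{\otimes d}))$. We call $F$ additive or exact if $\mF$ is. The simple polynomial functors are the $D_M=\Hom(M,-)/\rad(M,-)$, for $M\in\bB^d[\cC]$ indecomposable, so that $\dim D_M(N)$ is the multiplicity of $M$ as a summand of $N$. We write $D_\lambda$ when $M$ is the Young module $Y^\lambda$. The $Y^\lambda$ with $\lambda$ $p$-restricted are the indecomposable projective modules.

We call a representation {\bf Young-projective} if it is a direct summand of a sum of representations induced from proper Young subgroups. A {\bf seed} is an indecomposable representation in $\bB[\cC]$ that is not Young-projective. Its degree is a power of $p$, since otherwise some proper Young subgroup has index prime to $p$. The decomposition of $(X\oplus Y)^{\otimes d}$ shows that $F$ is additive if and only if it vanishes on Young-projective representations, see \cite[Proposition~3.8]{CH}.

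We also need functors with values in $\cC$. Let $\bU^j\subset\Rep S_j$ be pseudo-abelian subcategories, with $\bU^0=\bU^1=\Vecc$, such that objects of $\bU^{i+j}$ restrict to sums of exterior products of objects of $\bU^i$ and $\bU^j$. Then
\[\cE(\bU)=\bigoplus_{j\ge0}\Fun_k(\bU^j,\cC),\qquad (F_1\otimes F_2)(M)=(F_1\boxtimes F_2)\bigl(\Res^{S_{i+j}}_{S_i\times S_j}M\bigr),\]
is an abelian symmetric monoidal category with exact tensor product. Viewing $Y\in\cC$ as an object of $\Fun_k(\bU^1,\cC)$, we obtain a Hopf algebra $\Gamma_Y$ in $\cE(\bU)$, with
\[\Gamma_Y^j(M)=(Y^{\otimes j}\otimes M)^{S_j}.\]
For $\bU=\bB[\cC]$, evaluation at $X\in\cC$ extends to an exact symmetric monoidal functor $\cE(\bU)\to\cC$. It sends $\Gamma_Y$ to $\Gamma(Y\otimes X)$.

We call $\bU$ {\bf finite} if it contains finitely many indecomposables in total. Then $\cE(\bU)$ has objects of finite length and finite-dimensional morphism spaces. Every unentangled representation lies in a finite $\bU$, generated by the tensor factors of its restrictions. Since Lemma~\ref{lem:hopf} can be checked after restriction to such finite subfamilies, it holds in every $\cE(\bU)$.

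\subsection{A Steinberg tensor product theorem}

The following theorem is modelled on those in \cite{Ku,DTV,Ka}. The proof combines the Young vertices of \cite{Gr} with the trace argument behind the Puig correspondence, see \cite{Th}.

\begin{theorem}\label{thm:st}
Let $\cC$ be any tensor category. A complete irredundant list of simple polynomial functors on $\cC$ is given by
\[\bigotimes_M\;D_{\lambda(M)}\circ D_M,\]
where $M$ runs over the seeds of $\bB[\cC]$ and the $\lambda(M)$ are $p$-restricted partitions, almost all empty.
\end{theorem}

\begin{proof}
Fix numbers $m_M$, almost all zero. Let $U$ be the exterior product of $m_M$ copies of each seed $M$. It is an indecomposable representation of a Young subgroup $S_\nu<S_d$, and it is not a summand of a representation induced from a smaller Young subgroup. The stabiliser of $U$ in the normaliser of $S_\nu$ is $S_\nu\rtimes\Pi$, with $\Pi=\prod_MS_{m_M}$. The functor
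\[F=\bigotimes_MD_M^{\otimes m_M}:\;N\mapsto D_U(\Res_{S_\nu}N)\]
takes values in $\Rep\Pi$. The functors in the theorem with $|\lambda(M)|=m_M$ are the $D_P\circ F$, for $P$ an indecomposable projective $\Pi$-module.

In the Mackey formula for $S_\nu$, a double coset outside the normaliser contributes a term induced from a smaller Young subgroup, on which $D_U$ vanishes. Hence $F(\Ind^{S_d}_{S_\nu}U)\simeq k\Pi$, and more generally
\begin{equation}\label{eq:proj}
F(N)\text{ is a projective $\Pi$-module if $N$ is projective relative to $S_\nu$.}
\end{equation}
Now let $N$ be arbitrary. Every linear endomorphism of $F(N)$ is of the form $D_U(a)$, for some $a\in\End_{S_\nu}(N)$ that factors through a sum of copies of $U$. The Mackey formula for relative traces similarly gives
\[F\bigl(\Tr_{S_\nu}^{S_d}a\bigr)=\Tr_1^\Pi D_U(a).\]
So $\End_{S_d}(N)$ realises all endomorphisms of the $\Pi$-module $F(N)$ that factor through a projective module. It therefore surjects onto $\End_k(D_PF(N))$. Applied to all direct sums $N_1\oplus N_2$, this shows that $D_P\circ F$ has no proper non-zero subfunctor. It is non-zero on $\Ind U$, so it is simple. As $\End_{S_d}(\Ind U)$ realises all of $\End_\Pi(k\Pi)$, different $P$ give different functors.

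If $D_P\circ F\simeq D_N$, then $N$ is a summand of $\Ind U$ and $U$ is a summand of $\Res N$. If the same holds for another pair $(S_{\nu'},U')$, then $U$ is a summand of $\Res\Ind U'$ and conversely. By the Mackey formula the two pairs are conjugate, so the list is irredundant.

Finally, take an indecomposable $N\in\bB^d[\cC]$, and a minimal Young subgroup $S_\nu$ relative to which it is projective. Then $N$ is a summand of $\Ind U$ for an indecomposable summand $U$ of $\Res_{S_\nu}N$. This $U$ is an exterior product of objects of $\bB[\cC]$, which are seeds by minimality. So $F(N)$ is non-zero and projective, and $D_N\simeq D_P\circ F$ for some $P$.
\end{proof}

\subsection{Additive polynomial functors}

Let $d=p^r$ with $r\ge1$, and set $G_0=(S_{d/p})^p<S_d$. Every intransitive $p$-subgroup of $S_d$ is conjugate to a subgroup of $G_0$. Hence Young-projective means projective relative to $G_0$, and a complex that is contractible over $G_0$ is contractible over every proper Young subgroup. Let $\cR=\cR_r$ be the quotient of $\Rep S_d$ by the morphisms that factor through Young-projective representations. It is a triangulated category, whose distinguished triangles come from the short exact sequences that split over $G_0$, see \cite{CPW}. Additive polynomial functors of degree $d$ on $\cC$ are the linear functors on the full image of $\bB^d[\cC]$ in $\cR$.

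For finite $\cC$, we consider the functors
\[\Theta=\Theta_r:\cC\to\cR,\;\; X\mapsto\omega(X^{\otimes d}),\qquad A=A_r:\cC\to\cC,\;\; X\mapsto\Gamma^dX\Big/\sum_{0<i<d}\Gamma^iX\cdot\Gamma^{d-i}X.\]
Both are additive and semilinear, in the sense that a scalar $c$ is sent to $c^d$. We have $A(\unit)=\unit$ and $\omega A(X)=\Hom_\cR(k,\Theta X)$. For $f:X\to Y$, viewed as a morphism $\unit\to X^\ast\otimes Y$, we write $\gamma(f):\unit\to A(X^\ast\otimes Y)$ for its image under $A$.

\begin{lemma}\label{lem:crit}
Let $X,Y\in\cC$ be such that $A(X^\ast\otimes Y)$ is a direct sum of copies of $\unit$.
\begin{enumerate}
\item We have $\dim\Hom_\cR(\Theta X,\Theta Y)=\ell(A(X^\ast\otimes Y))$.
\item If $f:X\to Y$ satisfies $\Theta f=0$, then $\gamma(f)=0$.
\item If $X=Y$, then $\omega_L(X^{\otimes d})$ is Young-projective for every non-invertible simple $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
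Consider the $S_d$-representation $(X^\ast)^{\otimes d}\boxtimes Y^{\otimes d}$ in $\cC\boxtimes\cC$. Let $E$ be the quotient of its invariants by the transfers from proper Young subgroups. Then
\[[E:L^\ast\boxtimes L']=\dim\Hom_\cR\bigl(\omega_L(X^{\otimes d}),\omega_{L'}(Y^{\otimes d})\bigr).\]
The exact functor $\otimes:\cC\boxtimes\cC\to\cC$ sends $E$ to $A(X^\ast\otimes Y)$. For a composition factor $L^\ast\boxtimes L'$ of $E$, the object $L^\ast\otimes L'$ is therefore a sum of copies of $\unit$. By Schur's lemma there is just one copy. This proves (1) and (3). If $\Theta f=0$, then $\Theta(X^\ast\otimes f)=0$ by \eqref{eq:omega}. So $A(X^\ast\otimes f)=0$, and $\gamma(f)=A(X^\ast\otimes f)\circ\gamma(\mathrm{id}_X)=0$.
\end{proof}

\section{Polynomial functors in $\Ver_{p^n}$}\label{sec:main}

We fix $r\ge1$, set $d=p^r$, and use the notation $\cV=\Ver_{p^{r+1}}$ and $\cV'=\Ver_{p^r}$ from \S\ref{sec:ver}.

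\subsection{Seeds}

\begin{theorem}\label{thm:ff}
The functor $\Theta$ induces fully faithful semilinear functors
\[\cK_r\to\cR\qquad\text{and}\qquad\Ver_{p^r}\to\cR.\]
The essential image of the first is the image of $\bB^d[\cV]$, and it is a triangulated subcategory of $\cR$. For $X\in\cV_0$ and simple $L\not\simeq\unit$, the representation $\omega_L(X^{\otimes d})$ is Young-projective.
\end{theorem}

We prepare the proof with five lemmas.

\begin{lemma}\label{lem:La}
For $0\le t<r$, the $S_{p^t}$-representation $\omega(\St^{\otimes p^t})$ has a trivial direct summand. The functor $\Theta$ vanishes on $\langle\St\rangle$. For $a\le p-2$, each of the functors $\Theta$ and $\Theta(L_a\otimes-)$ is a direct summand of a multiple of the other.
\end{lemma}

\begin{proof}
Let $a\le p-1$ and $q=p^t$ with $t\le r$. The weights of the tilting module $L(a)^{\otimes q}$ are at most $p^{r+1}-2$. The $\SL_2$-modules with this bound on weights form a finite abelian category. On it, the composite of $\omega_L$ with the functor in (V1) is exact, so it is a summand of a multiple of the forgetful functor. Hence $\omega_L(L_a^{\otimes q})$ is a sum of Young modules, and all non-trivial Young modules are Young-projective.

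The number of trivial summands of a representation is the rank of the map from its invariants to its coinvariants. The image of $\Gamma^qL(a)\to\Sym^qL(a)$ is the Frobenius twist $L(aq)$. So $\omega_L(L_a^{\otimes q})$ has exactly $\dim\omega_L(L_{aq})$ trivial summands. Now $L_{aq}=0$ if and only if $a=p-1$ and $t=r$. The claims follow, using \eqref{eq:omega}.
\end{proof}

\begin{lemma}\label{lem:tri}
Let $0\to X\to Y\to Z\to0$ be $\St$-split. Then $\omega(Y^{\otimes p^t})\to\omega(Z^{\otimes p^t})$ splits over $S_{p^t}$ for $t<r$, and $\Theta X\to\Theta Y\to\Theta Z$ extends to a distinguished triangle.
\end{lemma}

\begin{proof}
The object $Y^{\otimes j}$ has an $S_j$-stable filtration with subquotients $\Ind(X^{\otimes j-i}\otimes Z^{\otimes i})$, induced from $S_{j-i}\times S_i$. It splits equivariantly after tensoring with $\St^{\otimes j}$. By \eqref{eq:omega}, so does the filtration of $\omega(\St^{\otimes j})\otimes\omega(Y^{\otimes j})$. Hence the filtration of $\omega(Y^{\otimes j})$ splits over every subgroup over which $\omega(\St^{\otimes j})$ has a trivial summand. By Lemma~\ref{lem:La} and \eqref{eq:omega}, this applies to $S_{p^t}$ for $j=p^t<d$, and to $G_0$ for $j=d$. In the latter case the subquotients other than $\Theta X$ and $\Theta Z$ are Young-projective, which gives the triangle.
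\end{proof}

\begin{lemma}\label{lem:dev}
Let $0\to Y'\to Y\to L\to0$ be exact in $\cV_0$ or in $\cV'$, with $L$ simple. If $L\not\simeq\unit$, then $A(Y')\to A(Y)$ is an epimorphism. If $L\simeq\unit$, then $A(Y')\to A(Y)\to\unit$ is exact.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:hopf}(3), the kernel of $\Gamma^dY\to\Gamma^dL$ is contained in the sum of $\Gamma^dY'$ and the products $\Gamma^iY\cdot\Gamma^{d-i}Y$ with $0<i<d$. This settles the case $L\simeq\unit$. By (V3), it also settles the case where $L$ is a non-trivial object of $\cV'$.

There remains the case of a sequence in $\cV_0$ with $L=L_{p-2}\otimes L'$ and $L'\in\cV'$ odd. Applying $\theta_{p-2}$ yields an exact sequence ending in $L'$, and $\Gamma^dL'=0$. So $A(\theta_{p-2}Y')\to A(\theta_{p-2}Y)$ is an epimorphism. By Lemmas~\ref{lem:ver}(3) and~\ref{lem:La}, the functor $\omega A$ on $\cV_0$ is a summand of a multiple of $\omega A\theta_{p-2}$, and the conclusion follows.
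\end{proof}

The next lemma gives an explicit exponent in the second condition for maximal nilpotence, see \cite[\S4]{CFNO}.

\begin{lemma}\label{lem:split}
If a morphism $f:Y\to\unit$ in $\cV_0$ satisfies $A(f)\ne0$, then it is a split epimorphism.
\end{lemma}

\begin{proof}
Note that $A(f)\neq0$ is equivalent to $\Gamma^df\ne0$. Suppose first that $Y$ has length two and $f$ is not split. Let $s\ge1$ be minimal with $Y\in\Ver_{p^{s+1}}$ and set $q=p^s$. We apply Lemma~\ref{lem:ver}(4) in that category. If $q=2$, then $Y\simeq Q_0$ and $\Theta_sY=0$. Otherwise $Y\simeq Q_0/\unit$, and $\Theta_sY\simeq k[1]$ by Lemma~\ref{lem:tri}. For $q>2$, no non-trivial self-extension of the $S_q$-module $k$ splits over $(S_{q/p})^p$, so $\Hom_{\cR_s}(k,k[1])=0$. In both cases $A_s(Y)=0$. Hence $\Gamma^qf=0$, and therefore $\Gamma^df=0$, a contradiction.

We continue by induction on the length of $Y$, and may assume $Y\not\simeq\unit$. If the top of $Y$ were simple, $f$ would factor through a non-split quotient of length two, which we have excluded. So there is an epimorphism $g:Y\to L$ onto a simple object with $\ker g\ne\ker f$. If $L=\unit$, we may assume that $A(f)$ is not a scalar multiple of $A(g)$. Indeed, if $A(f)=A(cg)$, we replace $g$ by $f-cg$, which is non-zero and is annihilated by $A$. By Lemma~\ref{lem:dev}, $A(f)$ is now non-zero on the image of $A(\ker g)$. By induction the restriction of $f$ to $\ker g$ splits, so $f$ splits.
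\end{proof}

\begin{lemma}\label{lem:gamma}
Let $X,Y$ both be in $\cV_0$ or both be in $\cV'$. Then $A(X^\ast\otimes Y)$ is a direct sum of copies of $\unit$, and $\gamma$ induces a bijection
\[\Hom_{\uV}(X,Y)\;\xrightarrow{\sim}\;\Hom(\unit,A(X^\ast\otimes Y)).\]
\end{lemma}

\begin{proof}
The map is well defined by Lemma~\ref{lem:La}. We start with $X=\unit$ and $Y\in\cV_0$. Choose $Y'\subset Y$ with simple quotient. By Lemmas~\ref{lem:dev} and~\ref{lem:split}, either $A(Y')\to A(Y)$ is an epimorphism, or $Y\simeq Y'\oplus\unit$. By induction on length, $A(Y)$ is the sum of the images of the $\gamma(y)$, for $y:\unit\to Y$. So it is a sum of copies of $\unit$, and $\gamma$ is surjective since $k$ is perfect.

For injectivity, let $R$ be the component of $\St\otimes\St\otimes Y$ in $\cV_0$. Any $y:\unit\to Y$ gives an $\St$-split exact sequence $0\to C\to\unit\oplus R\to Y\to0$. By Lemma~\ref{lem:tri}, the sequence $A(C)\to A(\unit)\to A(Y)$ is exact. If $\gamma(y)=0$, then $C\to\unit$ splits by Lemma~\ref{lem:split}. This means that $y$ factors through $R\in\langle\St\rangle$.

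In general we decompose $X^\ast\otimes Y=\bigoplus_aZ_a$ with $Z_a\in\cV_a$. It now suffices to prove $A(Z_a)=0$ for $1\le a\le p-2$. If $X,Y\in\cV'$, all composition factors of $Z_a$ are non-trivial objects of $\cV'$, and we can apply Lemma~\ref{lem:dev}. If $X,Y\in\cV_0$, write $Z_a=\theta_aZ$ with $Z\in\cV_0$. By Lemma~\ref{lem:ver}(3),
\[\Hom_{\uV}(\unit,Z)\simeq\Hom_{\uV}(L_a,X^\ast\otimes Y)\simeq\Hom_{\uV}(\theta_aX,Y)=0.\]
Thus $A(Z)=0$ by the first paragraph, and $A(Z_a)=0$ by Lemma~\ref{lem:La}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ff}]
For $X,Y$ as in Lemma~\ref{lem:gamma}, Lemma~\ref{lem:crit} shows that the semilinear map $\Hom_{\uV}(X,Y)\to\Hom_\cR(\Theta X,\Theta Y)$ is injective and that both spaces have the same dimension. Together with Lemma~\ref{lem:ver}(2), this proves that both functors are fully faithful. Their sources are Krull--Schmidt categories, so their images are closed under direct summands. By Lemmas~\ref{lem:ver}(3) and~\ref{lem:La}, the image of $\cK_r$ then contains $\Theta Y$ for every $Y\in\cV$.

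Every $f:X\to Y$ in $\cV_0$ yields an $\St$-split monomorphism $X\to Y\oplus(\St\otimes\St\otimes X)$. By Lemma~\ref{lem:tri}, the image of $\cK_r$ is thus closed under cones. It is also closed under duals, so it is triangulated. The last claim follows from Lemma~\ref{lem:crit}(3), because $X^{\otimes d}$ is even and $\unit$ is the only even invertible object.
\end{proof}

\subsection{Unentangled representations}

\begin{theorem}\label{thm:unen}
For all $r\ge1$ and $j<p^{r+1}$, we have
\[\UnEn^j\;=\;\TC^j\;=\;\bB^j[\Ver^+_{p^{r+1}}].\]
In particular, $\Theta_r$ is a semilinear equivalence from $\cK_r$ to the image of $\UnEn^{p^r}$ in $\cR_r$.
\end{theorem}

We abbreviate $\bB[\cV]$ to $\bB$. We first show that an unentangled representation can be approximated by $\bB^d$, and then that nothing is left over.

\begin{lemma}\label{lem:approx}
For every $N\in\UnEn^d$ there exists $B_0\in\bB^d$ such that every morphism $B\to N$ in $\cR$ with $B\in\bB^d$ factors through a direct sum of copies of $B_0$.
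\end{lemma}

\begin{proof}
Choose a finite $\bU$ containing $N$, as in \S\ref{sec:ind}. We work with Hopf algebras in $\cE(\bU)$, for functors with values in $\cV$. Let $Q$ be an injective cogenerator of $\cV$, and let $\cH'\subset\cH$ be the abelian subcategory of subquotients of the $\Gamma_Q^{\otimes m}=\Gamma_{Q^{\oplus m}}$. Its objects have finite length, and it contains every $\Gamma_Y$.

Let $c\in k$ act on a graded Hopf algebra by $c^j$ in degree $j$. On $\Gamma_Y$ this is the image of $c\cdot\mathrm{id}_Y$ under the additive functor $\Gamma$. So the action is additive in $c$ on all objects of $\cH'$, and $\cH'$ is $k$-linear. If $S\in\cH'$ is simple, its lowest non-zero component $S_j$ of positive degree is primitive, hence a simple object of $\cE(\bU)$. Restriction embeds $\End(S)$ in $\End(S_j)=k$, and the scalars already fill the latter. Therefore morphism spaces in $\cH'$ are finite-dimensional. By Gabber's result \cite[Proposition~2.14]{De}, such a category, consisting of the subquotients of the multiples of one object, has a projective generator $W$. We view $W_1$ as an object $Z$ of $\cV$.

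For $Y\in\cV$, choose an epimorphism $W^{\otimes m}\to\Gamma_Y$. By Lemma~\ref{lem:hopf}(3), it factors through the morphism $\Gamma_{Z^{\oplus m}}\to\Gamma_Y$ induced by some $Z^{\oplus m}\to Y$. This morphism is then surjective in each degree. Evaluating its degree $d$ part on $N$ and applying $\omega$, we find that
\[\Hom_{S_d}(\Theta(Z^{\oplus m})^\ast,N)\to\Hom_{S_d}(\Theta(Y)^\ast,N)\]
is surjective. As $\Theta$ is additive in $\cR$, we can take $B_0=\Theta(Z)^\ast$.
\end{proof}

\begin{lemma}\label{lem:orth}
Assume Theorem~\ref{thm:unen} holds in degrees $j<d$. Let $N\in\Rep S_d$ be such that $\Res_{G_0}N$ is a summand of the restriction of an unentangled representation. If $\Hom_\cR(B,N)=0$ for all $B\in\bB^d$, then $N=0$ in $\cR$.
\end{lemma}

\begin{proof}
Splice the standard resolution of $k$ by tensor powers of $k[S_d/G_0]$ with its dual, and tensor the result with $N$. We obtain a doubly infinite complex $P_\bullet$, contractible over every proper Young subgroup. For any $M$, the cohomology of $\Hom_{S_d}(M,P_\bullet)$ consists of the spaces $\Hom_\cR(M,N[i])$. Each term of $P_\bullet$ is a sum of representations $\Ind\Res N$, for Young subgroups contained in $G_0$. By our assumptions the terms lie in $\bB^d$, and together they involve only finitely many indecomposables.

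We work in $\cE(\bB)$. Let $\cT$ be the class of functors $F:\bB^d\to\cV$ for which $F(P_\bullet)$ is exact. It has the following properties.
\begin{enumerate}
\item[(a)] It is closed under summands. If two terms of a short exact sequence lie in $\cT$, so does the third.
\item[(b)] It contains $\Gamma_Y^d$ for all $Y\in\cV$. Indeed, $\omega\Gamma^d_Y=\Hom_{S_d}(\Theta(Y)^\ast,-)$, and the image of $\bB^d$ in $\cR$ is closed under shifts.
\item[(c)] It contains $F_1\otimes F_2$ if both factors have positive degree, because $P_\bullet$ is contractible over proper Young subgroups.
\item[(d)] It contains $F$ if it contains $D_M$ for every indecomposable $M$ with $F(M)\ne0$. Indeed, the restriction of $F$ to the summands of $P_\bullet$ has finite length, with composition factors of the form $L\otimes D_M$ for such $M$.
\end{enumerate}
It suffices to show that $\cT$ contains all simple polynomial functors. For then it contains $\Hom_{S_d}(N,-)$ by (d), which means $\End_\cR(N)=0$.

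Suppose that some simple functor is not in $\cT$. By (c) and Theorem~\ref{thm:st}, every such functor is of the form $D_\lambda\circ J$. Here $J=D_M$ for a seed $M$ of some degree $q=p^s$, and $\lambda$ is a $p$-restricted partition of $m=d/q$. We choose one with $s$ maximal. Then $s<r$, since additive functors vanish on $P_\bullet$. Set $S_\nu=(S_q)^m$, and call a functor \emph{negligible} if it vanishes on all objects of $\bB^d$ that are projective relative to $S_\nu$. By the maximality of $s$ and the proof of Theorem~\ref{thm:st}, every indecomposable $M'$ with $D_{M'}\notin\cT$ is projective relative to $S_\nu$. So, by (d), negligible functors lie in $\cT$.

\emph{Step 1: we have $\Gamma^mJ\in\cT$.} If $s=0$, then $\Gamma^mJ=\Gamma^d_{\unit}$, and (b) applies. Let $s>0$. By assumption, $M^\ast\simeq\Theta_sY_2$ in $\cR_s$, for an indecomposable $Y_2$ in the principal block of $\Ver_{p^{s+1}}$. Writing $\St$ for the Steinberg object of that category, we have $Y_2\notin\langle\St\rangle$. In particular $Y_2$ is not projective, so there is an almost split sequence
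\[0\to Y_0\to Y_1\to Y_2\to0\]
in this block, see \cite[Chapter~V]{ARS}. The evaluation $\St\otimes\St\otimes Y_2\to Y_2$ does not split, so it lifts to $Y_1$. Hence the sequence is $\St$-split. Define a Hopf algebra $C$ by the exact sequence
\[0\to\Gamma_{Y_0}\to\Gamma_{Y_1}\to\Gamma_{Y_2}\to C\to0\]
in $\cH$. By Lemma~\ref{lem:hopf}(1) and (a), (b), (c), we have $C_d\in\cT$.

Let $j>0$ be such that $C_i=0$ for $0<i<j$. Then $C_j$ is the quotient of $\Gamma^j_{Y_2}$ by the image of $\Gamma^j_{Y_1}$ and by all transfers from proper Young subgroups. This is zero if $j$ is not a power of $p$. By Lemma~\ref{lem:tri}, it is also zero if $j=p^t$ with $t<s$. So $C_j=0$ for $0<j<q$, and for $M'\in\bB^q$ we find
\[\omega C_q(M')=\operatorname{coker}\bigl(\Hom_{\cR_s}(M'^\ast,\Theta_sY_1)\to\Hom_{\cR_s}(M'^\ast,\Theta_sY_2)\bigr).\]
Now $\Theta_s$ is an equivalence from $\cK_s$ to the image of $\bB^q$, and the sequence is almost split. For indecomposable $M'$, the cokernel is thus one-dimensional if $M'\simeq M$ and zero otherwise. By the last claim of Theorem~\ref{thm:ff}, we have $C_q(M)\simeq\unit$. Therefore $C_q\simeq J$.

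The iterated coproduct gives a morphism $C_d\to\Gamma^mJ$. Evaluate it at $X_1\oplus\dots\oplus X_m$, and take the part of degree $q$ in each $X_i$. This amounts to applying it to $\Ind_{S_\nu}^{S_d}(X_1^{\otimes q}\otimes\dots\otimes X_m^{\otimes q})$. The evaluation of $C$ at $X$ is the cokernel of $\Gamma(Y_1\otimes X)\to\Gamma(Y_2\otimes X)$, so it turns direct sums into tensor products. Hence both sides become the tensor product of the values of $J$ at the $X_i$, and the morphism becomes the identity. Its kernel and cokernel are therefore negligible, and $\Gamma^mJ\in\cT$.

\emph{Step 2.} For $U\in\Rep S_m$, set $F_U=\Hom_{S_m}(U,J^{\otimes m})$. If $U$ is the permutation module on the cosets of a Young subgroup $S_\mu$, then $F_U=\bigotimes_i\Gamma^{\mu_i}J$. This lies in $\cT$ by (c) and Step~1. So $F_U\in\cT$ for all Young modules $U$. By \eqref{eq:proj}, the functor $U\mapsto F_U$ is exact up to negligible functors. Every $S_m$-module has a finite resolution by sums of Young modules, because Schur algebras have finite global dimension \cite{AB}. Hence $F_U\in\cT$ for every $U$.

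Finally, let $U$ be the socle of the projective module $Y^\lambda$. Then $D_\lambda$ is the image of $\Hom(Y^\lambda,-)\to\Hom(U,-)$, and this map is surjective on projective modules. By \eqref{eq:proj} again, $D_\lambda\circ J$ is a subfunctor of $F_U$ with negligible quotient. So $D_\lambda\circ J\in\cT$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unen}]
We must show that an indecomposable $N\in\UnEn^j$ lies in $\bB^j[\Ver^+_{p^{r+1}}]$. We use induction on $j$, the case $j=1$ being trivial. If $N$ is Young-projective, it is a summand of an induction product of unentangled representations of lower degree, and we are done. Otherwise $j$ is a power of $p$, and after decreasing $r$ we may assume $j=d$.

By Lemma~\ref{lem:approx}, there is a morphism $f:B\to N$ in $\cR$, with $B\in\bB^d$, through which all morphisms from $\bB^d$ to $N$ factor. We choose it right minimal, so that every endomorphism $u$ of $B$ with $fu=f$ is invertible. Let $g:B'\to B$ be a morphism from $\bB^d$ with $fg=0$. Then $f$ factors through the cone $B''$ of $g$, which lies in the image of $\bB^d$ by Theorem~\ref{thm:ff}. By minimality $B\to B''$ is a split monomorphism, so $g=0$. Thus $f$ induces bijections $\Hom_\cR(B',B)\to\Hom_\cR(B',N)$ for all $B'\in\bB^d$.

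The cone $N'$ of $f$ therefore satisfies $\Hom_\cR(B',N')=0$ for all $B'\in\bB^d$. It is defined by an exact sequence
\[0\to B\to N\oplus\Ind_{G_0}^{S_d}\Res_{G_0}B\to N'\to0,\]
which splits over $G_0$ and has an unentangled middle term. By Lemma~\ref{lem:orth}, $N'=0$ in $\cR$. Hence $N\simeq\Theta X$ in $\cR$ for some $X\in\cV_0$. Since $N$ is indecomposable and not Young-projective, it is a summand of $\omega(X^{\otimes d})$, and $X\in\Ver^+_{p^{r+1}}$.
\end{proof}

\subsection{Simple, additive and exact polynomial functors}

Let $\cC$ be $\Ver_{p^n}$ or $\Ver_{p^n}^+$, with $1\le n\le\infty$. We now let $r$ vary, and set
\[\cC_r=\begin{cases}\Vecc&\text{if }r=0,\\ \cK_r&\text{if }0<r<n,\\ \cC&\text{if }r\ge n.\end{cases}\]
Let $\Theta_0$ be the identity of $\Vecc$. By Theorem~\ref{thm:ff}, for an indecomposable $Z\in\cC_r$ the representation $\Theta_rZ$ has a unique indecomposable summand $M$ that is not Young-projective. We write $\Fr^r_Z=D_M$.

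\begin{theorem}\label{thm:class}
\begin{enumerate}
\item Composition with $\Theta_r$, followed by an inverse Frobenius twist, is an equivalence from the category of additive polynomial functors of degree $p^r$ on $\cC$ to $\Fun_k(\cC_r,\Vecc)$. The simple additive functors are the $\Fr^r_Z$, and they are pairwise non-isomorphic.
\item A complete irredundant list of simple polynomial functors on $\cC$ is given by
\[\bigotimes_{r\ge0}\;\bigotimes_Z\;D_{\lambda(r,Z)}\circ\Fr^r_Z.\]
Here $Z$ runs over the isomorphism classes of indecomposable objects in $\cC_r$, and the $\lambda(r,Z)$ are $p$-restricted partitions, almost all empty. The degree is $\sum p^r|\lambda(r,Z)|$.
\item Let $r\ge n$. If $Z$ has multiplicity $m$ as a direct summand of $X$, then $\Fr^r_Z$ sends $X$ to $\bar\unit^{\oplus m}$ if $p>2$ and $Z$ is odd, and to $\unit^{\oplus m}$ otherwise.
\item Non-zero exact polynomial functors exist precisely in degree $1$ and in the degrees $p^r$ with $r\ge n$. In each of the latter degrees, the indecomposable ones correspond under {\rm(1)} to the functors $\Hom(P_L,-)$, for $L\in\cC$ simple.
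\end{enumerate}
\end{theorem}

\begin{proof}
If $0<r<n$, then $\cC$ contains $\Ver^+_{p^{r+1}}$, so $\bB^{p^r}[\cC]=\UnEn^{p^r}$ by Theorem~\ref{thm:unen}. If $r\ge n$, then $\cC\subset\Ver_{p^r}$, and Theorem~\ref{thm:ff} applies. In both cases $\Theta_r$ is a semilinear equivalence from $\cC_r$ to the image of $\bB^{p^r}[\cC]$ in $\cR_r$. This proves (1), the case $r=0$ being trivial. Part (2) then follows from Theorem~\ref{thm:st}.

For $r\ge n$ and additive $F$, we have $\omega\mF(X)=F(\Theta_rX)$ for all $X\in\cC$. So $\Fr^r_Z$ vanishes on all indecomposables other than $Z$, and it sends $Z$ to a simple object. This object is invertible by Lemmas~\ref{lem:crit}(3) and~\ref{lem:gamma}, and it has the parity of $Z^{\otimes p^r}$. This gives (3).

The same formula shows that $\mF$ is exact if and only if $F\circ\Theta_r$ is, and the exact linear functors $\cC\to\Vecc$ are the direct sums of the $\Hom(P_L,-)$. For $0<r<n$, take $\St\in\Ver_{p^{r+1}}$ and $Y\in\cC$. By Lemma~\ref{lem:La} and \eqref{eq:omega}, every additive functor of degree $p^r$ vanishes on $\St\otimes\St\otimes Y\in\cC$. This object surjects onto $Y$, so an exact functor of degree $p^r$ is zero. This proves (4).
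\end{proof}

The universal polynomial functors of \cite[\S8.2]{Co2} act compatibly on all tensor categories over $k$. The simple ones of degree $d$ are the $D_M$ with $M\in\TC^d$ indecomposable. Theorems~\ref{thm:unen} and~\ref{thm:class} thus have the following consequence.

\begin{corollary}
The simple universal polynomial functors are precisely the functors in Theorem~\ref{thm:class}(2) for $n=\infty$. In particular, the simple additive ones of degree $p^r>1$ are labelled by the indecomposable objects of $\cK_r$.
\end{corollary}

\begin{example}
\begin{enumerate}
\item For $\Ver_4^+$, the category $\cK_1$ has one indecomposable object, and $\Ver_4^+$ has two, namely $\unit$ and its projective cover $P$. Collecting $2$-adic expansions, we find that the simple functors are the
\[D_\lambda\otimes(D_\mu\circ\Fr^2_P),\]
for arbitrary partitions $\lambda,\mu$. This recovers \cite[Theorem~4.14]{CH}. It also proves the factorisation $L(\lambda|\chi^\mu)\simeq L(\lambda|\unit)\otimes L(0|\chi^\mu)$, which is noted in \cite[Remark~4.18]{CH} as a consequence of the conjectural Steinberg theorem of \cite{Hu}. The five indecomposable additive functors in \cite[Theorem~4.21]{CH} are the indecomposable linear functors $\Ver_4^+\to\Vecc$.
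\item The category $\Ver_4$ has three indecomposable objects. Its simple polynomial functors of degree $d$ are labelled by the triples of partitions with $|\lambda|+4|\mu|+4|\nu|=d$.
\item For $\Ver_p$, the simple polynomial functors of degree $d$ are labelled by the $(p-1)$-tuples of partitions with $|\lambda|+p|\mu^1|+\dots+p|\mu^{p-2}|=d$.
\item Every $S_p$-representation is unentangled, so $\bB^p[\Ver^+_{p^2}]=\Rep S_p$, and $\cK_1$ is equivalent to the stable category of $S_p$. This agrees with the equivalence between the principal blocks of $\Ver_{p^2}$ and $S_p$ in \cite{BEO}.
\end{enumerate}
\end{example}

\begin{remark}
\begin{enumerate}
\item In \cite{Co2} it is asked whether the strictly ascending chain $\bB[\Vecc]\subset\bB[\Ver_4^+]\subset\bB[\Ver_4]\subset\bB[\Ver_8^+]$ continues to ascend, and whether its union contains all representations. By Theorem~\ref{thm:class}(1) for large $r$, every further inclusion is strict. By Theorem~\ref{thm:unen}, the union consists exactly of the unentangled representations.
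\item For $\cC$ as above and $n<\infty$, the number of simple polynomial functors is finite in every degree if and only if $\cC$ has finitely many indecomposable objects. So \cite[Hypothesis~3.4]{CH} holds for $\cC$ only in that case, and the labelling in Theorem~\ref{thm:class} can be no more explicit than a classification of these objects.
\end{enumerate}
\end{remark}

\begin{thebibliography}{CFNO}

\bibitem[AB]{AB} K.~Akin, D.~Buchsbaum, Characteristic-free representation theory of the general linear group II. Homological considerations. Adv. Math. 72 (1988).

\bibitem[ARS]{ARS} M.~Auslander, I.~Reiten, S.~Smal\o, Representation theory of Artin algebras. Cambridge University Press, 1995.

\bibitem[Ax]{Ax} J.~Axtell, Spin polynomial functors and representations of Schur superalgebras. Represent. Theory 17 (2013), 584--609.

\bibitem[BEO]{BEO} D.~Benson, P.~Etingof, V.~Ostrik, New incompressible symmetric tensor categories in positive characteristic. Duke Math. J. 172 (2023), 105--200.

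\bibitem[CPW]{CPW} J.~Carlson, C.~Peng, W.~Wheeler, Transfer maps and virtual projectivity. J. Algebra 204 (1998).

\bibitem[Co1]{Co1} K.~Coulembier, Monoidal abelian envelopes. Compos. Math. 157 (2021), 1584--1609.

\bibitem[Co2]{Co2} K.~Coulembier, Inductive systems of the symmetric group, polynomial functors and tensor categories. arXiv:2406.00892.

\bibitem[CF1]{CF1} K.~Coulembier, J.~Flake, Towards higher Frobenius functors for symmetric tensor categories. arXiv:2405.19506.

\bibitem[CF2]{CF2} K.~Coulembier, J.~Flake, The Benson--Etingof--Ostrik conjecture for finite tensor categories. arXiv:2610.04096.

\bibitem[CFNO]{CFNO} K.~Coulembier, J.~Flake, J.~Newton, V.~Ostrik, Maximal nilpotence for higher Verlinde categories. arXiv:2611.14810.

\bibitem[CH]{CH} K.~Coulembier, S.~Hu, Polynomial functors in $\Ver_4^+$. arXiv:2510.18175.

\bibitem[De]{De} P.~Deligne, Cat\'egories tannakiennes. The Grothendieck Festschrift II, Progr. Math. 87 (1990), 111--195.

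\bibitem[DTV]{DTV} A.~Djament, A.~Touz\'e, C.~Vespa, D\'ecompositions \`a la Steinberg sur une cat\'egorie additive. Ann. Sci. \'Ec. Norm. Sup\'er. 56 (2023).

\bibitem[Do]{Do} S.~Donkin, Symmetric and exterior powers, linear source modules and representations of Schur superalgebras. Proc. London Math. Soc. 83 (2001), 647--680.

\bibitem[EGNO]{EGNO} P.~Etingof, S.~Gelaki, D.~Nikshych, V.~Ostrik, Tensor categories. American Mathematical Society, 2015.

\bibitem[FS]{FS} E.~Friedlander, A.~Suslin, Cohomology of finite group schemes over a field. Invent. Math. 127 (1997), 209--270.

\bibitem[Gi]{Gi} I.~Giordano, Additive polynomial superfunctors and cohomology. J. Algebra 632 (2023), 462--486.

\bibitem[Gr]{Gr} J.~Grabmeier, Unzerlegbare Moduln mit trivialer Youngquelle und Darstellungstheorie der Schuralgebra. Bayreuth. Math. Schr. 20 (1985).

\bibitem[Hu]{Hu} S.~Hu, Representation theory of general linear supergroups in characteristic 2. arXiv:2406.10201.

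\bibitem[Ka]{Ka} A.~Kannan, The Steinberg tensor product theorem for general linear group schemes in the Verlinde category. arXiv:2404.02786.

\bibitem[Ku]{Ku} N.~Kuhn, A stratification of generic representation theory and generalized Schur algebras. $K$-Theory 26 (2002).

\bibitem[MM]{MM} J.~Milnor, J.~Moore, On the structure of Hopf algebras. Ann. of Math. 81 (1965), 211--264.

\bibitem[Ne]{Ne} J.~Newton, Higher Verlinde categories of reductive groups. arXiv:2601.11084.

\bibitem[OA]{OA} OpenAI, Fiber functors for finite symmetric tensor categories in positive characteristic. Preprint, 2026, github.com/openai/math.

\bibitem[Th]{Th} J.~Th\'evenaz, $G$-algebras and modular representation theory. Oxford University Press, 1995.

\bibitem[Ve]{Ve} S.~Venkatesh, Representations of general linear groups in the Verlinde category. arXiv:2203.03158.

\end{thebibliography}

\end{document}
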